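\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cA}{\mathscr{A}_{I_0}}
\newcommand{\cZ}{\mathscr{Z}_{I_0}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\gamma}

\title{Parametrizations of Ideals in $K[x_1,\ldots,x_n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a canonical syzygy matrix to every ideal with a given initial ideal $I_0$, in any number of variables, for any monomial order (global, local or mixed) and over any commutative ring. After a common factor is split off, this identifies the Gr\"obner cell of $I_0$ with the locus given by one rank condition in an explicit linear family of matrices. If $I_0$ is Cohen--Macaulay of codimension two, the condition is empty, and the cell is an affine space parametrized by canonical Hilbert--Burch matrices. In $K[x,y,z]$ we obtain in this way a parametrization for every saturated monomial ideal. For the non-saturated ones we show that, up to retraction, every singularity of finite type over $\ZZ$ occurs.
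\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a nonzero commutative ring, $\tau$ a term order on $K[x_1,\ldots,x_n]$ and $I_0$ a nonzero monomial ideal. The Gr\"obner cells of $I_0$ are
\[V(I_0)=\{I~:~\ini_\tau(I)=I_0\},\qquad V_{hom}(I_0)=\{I\in V(I_0)~:~I\textup{ is homogeneous}\}.\]
They appear as the attracting sets of torus actions on Hilbert schemes \cite{BB,ES}. The obvious coordinates on them are the coefficients of the reduced Gr\"obner basis, but these satisfy many equations even when the cell is an affine space.

In two variables better coordinates come from the syzygies, an idea that goes back to G.~Ellingsrud and S.~A.~Str\o mme \cite{ES}. For a field $K$ and an Artinian $I_0\subset K[x,y]$, A.~Conca and G.~Valla \cite{CV} parametrized the lexicographic cell by canonical Hilbert--Burch matrices. A.~Constantinescu \cite[Theorem 3.1]{Co} did this for the degree reverse lexicographic (DRL) order when $I_0$ is a lex-segment ideal, and he expected that hypothesis to be unnecessary. By homogenizing he also described the DRL cell $V_{hom}(I_0K[x,y,z])$ for such $I_0$. R.~Homs and A.-L.~Winz \cite{HW1,HW2} proved the local analogue for a class of ideals containing the lex-segment ones, and conjectured it in general. The strongest result known to us is due to P.~Oszer \cite{Os}. Working on the smooth variety $\mathrm{Hilb}^d(\AF^2)$, he describes the cells of all Artinian monomial ideals of $K[x,y]$ for all orders, which answers both questions.

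The goal of this paper is to remove all the remaining hypotheses. Our main result (Theorem \ref{main}, completed by Corollary \ref{factor}) holds for every $n$, every monomial ideal, every monomial order and every $K$. Suppose that the $t+1$ generators of $I_0$ have no common factor, and let $X$ be their syzygy matrix. By a combinatorial rule we define a linear space $\cA$ of matrices, and we prove that
\[V(I_0)\cong\{A\in\cA~:~I_{t+1}(X+A)=0\}.\]
If $I_0$ is Cohen--Macaulay of codimension two, then $X$ can be taken with $t$ columns. In this case there are no equations, and $A\mapsto I_t(X+A)$ is a bijection from $\cA$ to $V(I_0)$. So the theorem of \cite{Co} extends to every monomial ideal that has a Hilbert--Burch matrix. For $n=2$ the rule gives back the matrices of \cite{CV,Co,Os}.

Over a field, the smoothness theorem of \cite{El} and the theory of \cite{BB} explain why homogeneous cells of Cohen--Macaulay ideals of codimension two are abstractly affine spaces; see \cite{Ka}. The new point is the normal form. Its proof is elementary and uses neither smoothness nor Hilbert schemes. From \cite{CV} we take the principle of normalizing a Gr\"obner basis through its syzygies. We carry it out along a tree, whose root varies with the multidegree of the term being normalized.

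In Section 4 we treat homogeneous ideals and give a dimension formula. Section 5 contains three examples. In Section 6 we turn to $K[x,y,z]$, where the homogeneous cells of all saturated monomial ideals are affine spaces. Other cells are known to be reducible \cite{CV} or non-reduced \cite{AS}. We prove that they satisfy Murphy's law up to retraction, in the sense of \cite{Je}, if the term order is allowed to vary (Theorem \ref{murphy}). Thus the rank condition can be arbitrarily complicated already for ideals of projective dimension two.

\section{Preliminaries}

\subsection{Orders and cells}
Monomials have nonnegative exponents, while Laurent monomials have arbitrary integer exponents. We fix a total order $\tau$ on the Laurent monomials which is compatible with multiplication. Let $S$ be the ring of formal sums $\sum c_mm$ of monomials, with $c_m\in K$, such that every nonempty subset of the support has a largest element. If $\tau$ is a term order (all $x_k>1$), then $S=K[x_1,\ldots,x_n]$. If $\tau$ is local (all $x_k<1$), then $S=K[[x_1,\ldots,x_n]]$. In general $S$ is a ring of Hahn series.

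A nonzero $f\in S$ has an initial term $\ini(f)$, and $f$ is \emph{monic} if this term has coefficient $1$. In that case $\ini(fp)=\ini(f)\ini(p)$ for all $p\ne0$, so $f$ is not a zero divisor.

Let $u_0,\ldots,u_t$ be distinct monomials which generate $I_0$, not necessarily minimally, and let $u$ be the row $(u_0,\ldots,u_t)$. For a Laurent monomial $m$, the notation $m\in I_0$ means that $m$ is a monomial divisible by some $u_i$. The cell $V(I_0)$ is the set of ideals $I\subset S$ whose initial terms are exactly the nonzero scalar multiples of the monomials of $I_0$.

\subsection{The matrices}
Let $\Gamma$ be a graph with vertices $0,\ldots,t$. For an edge $e=\{i<j\}$ put $u_e=\lcm(u_i,u_j)$. Let $X$ be the matrix with a row for each vertex and a column for each edge, whose column $e$ has $u_e/u_i$ in row $i$, has $-u_e/u_j$ in row $j$, and is zero elsewhere.

We call $\Gamma$ a \emph{syzygy graph} if, for every $m\in I_0$, the vertices $i$ with $u_i\mid m$ span a connected subgraph. Equivalently, the columns of $X$ generate the syzygies of $u$ in every multidegree. The complete graph is a syzygy graph. There is a syzygy graph which is a tree if and only if $I_0$, taken over a field, has projective dimension at most one (compare \cite{BH}). Indeed, if the syzygy module is free, then it has rank $t$, so a minimal generating set chosen among the edges of the complete graph has $t$ elements. Conversely, the columns given by a tree are independent.

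We fix a syzygy graph $\Gamma$ and a spanning tree $T$ of $\Gamma$. For $m\in I_0$ let $i$ be the first index with $u_i\mid m$, and denote by $[m]\in S^{t+1}$ the column with $m/u_i$ in row $i$ and zeros elsewhere. Columns of the form $\sum_{m\in I_0}c_m[m]$ will be called \emph{reduced}.

For the next definition assume that $\gcd(u_0,\ldots,u_t)=1$. For each $k$ fix a vertex $r_k$ with $x_k\nmid u_{r_k}$. The \emph{root} of a Laurent monomial $\g$ is the vertex
\[r(\g)=\begin{cases}r_k&\textup{if $x_k$ is the first variable with negative exponent in $\g$},\\ 0&\textup{if $\g$ is a monomial.}\end{cases}\]
Note that $\g u_{r(\g)}\in I_0$ if and only if $\g$ is a monomial.

\begin{definition}\label{adm}
Let $e$ be an edge, let $m\in I_0$ with $m<u_e$, and put $\g=m/u_e$. The pair $(e,m)$ is \emph{forbidden} if $e\in T$ and $\g u_i\in I_0$, where $i$ is the end of $e$ which is farther from $r(\g)$ in $T$. Otherwise it is \emph{admissible}.

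We denote by $\cA$ the set of matrices over $S$, of the same size as $X$, whose column $e$ has the form
\[\sum_{m\,:\,(e,m)\textup{ admissible}}a_{e,m}[m],\qquad a_{e,m}\in K.\]
We put $\cZ=\{A\in\cA:I_{t+1}(X+A)=0\}$, where $I_s$ denotes the ideal of $s$-minors. For $A\in\cZ$ let $\psi(A)$ be the ideal generated by the entries of all rows $f$ with $f(X+A)=0$.
\end{definition}

\subsection{Weights and liftings}
In this subsection the $u_i$ may have a common factor. The rows and columns of our matrices are labelled by monomials. A vertex $i$ has label $u_i$ and an edge $e$ has label $u_e$. The only row of a row vector and the only column of a column vector have label $1$.

A term $cm$ in a row labelled $a$ and a column labelled $b$ has \emph{weight} $ma/b$. A matrix is \emph{pure} if all its terms have the same weight. We write $\wt(M)$ for the largest weight in $M$, with $\wt(0)$ smaller than every weight. The terms of weight $\wt(M)$ form the \emph{leading part} of $M$. Weights of terms multiply in matrix products. The matrices $u$ and $X$ are pure of weight $1$, and $[m]$ is pure of weight $m$.

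If $M^0$ is pure of weight $1$, we say that $M$ \emph{lifts} $M^0$ if $\wt(M-M^0)<1$. Thus $X+A$ lifts $X$ for $A\in\cA$, and a row $f$ lifts $u$ if and only if $\ini(f_i)=u_i$ for all $i$. A nonzero minor of $M^0$ is the initial term of the corresponding minor of $M$. A \emph{standard basis} of $I\in V(I_0)$ is a lifting of $u$ with entries in $I$.

The following lemma replaces the termination of the division algorithm. For a term order it amounts to applying (ii) finitely many times.

\begin{lemma}\label{approx}
Let $W$ be the set of all labelled matrices over $S$ of a fixed format whose monomials lie, entry by entry, in prescribed sets. Let $\Phi$ be a map from $W$ to labelled matrices of a fixed format such that:
\begin{itemize}
\item[(i)] $\wt(\Phi(w)-\Phi(w'))\le\wt(w-w')$ for all $w,w'\in W$;
\item[(ii)] if $\Phi(w)\ne0$ has weight $\g$, then $\wt\Phi(w+z)<\g$ for some pure $z\in W$ of weight $\g$.
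\end{itemize}
Then $\Phi(w)=0$ for some $w\in W$.
\end{lemma}
\begin{proof}
Consider the set of those $w\in W$ all of whose terms have weight larger than $\wt\Phi(w)$. It contains $0$. Put $w\preceq w'$ if all terms of $w$ have weight larger than $\wt(w'-w)$. The terms of the members of a chain form an element $w^*\in W$, because each member is an upper truncation of $w^*$. A term of $w^*$ of weight $\beta$ belongs to some member $w$. Then $\wt(w^*-w)<\beta$ and $\wt\Phi(w)<\beta$, so $\wt\Phi(w^*)<\beta$ by (i). Hence $w^*$ is an upper bound in our set. By Zorn's lemma there is a maximal element, and by (ii) it is a zero of $\Phi$.
\end{proof}

We deduce three familiar facts in the generality that we need.

\begin{lemma}\label{div}
Let $f$ lift $u$.
\begin{itemize}
\item[1.] If $c=\sum c_m[m]\ne0$ is reduced, then $\ini(fc)=\ini(\sum c_mm)$.
\item[2.] Every $p\in S$ can be written as $fc+p'$, with $c$ reduced and no monomial of $p'$ in $I_0$.
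\item[3.] If $f$ is a standard basis of $I\in V(I_0)$, then every $p\in I$ equals $fc$ for a unique reduced $c$, and $\wt(c)=\wt(p)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $fc=\sum c_mm+(f-u)c$, and the last summand has weight smaller than $\wt(c)$. This gives 1. For 2 apply Lemma \ref{approx} to $W=S$ and
\[\Phi\Big(\sum c_mm\Big)=p-f\sum_{m\in I_0}c_m[m]-\sum_{m\notin I_0}c_mm.\]
In 3 the remainder $p'$ lies in $I$, so it is zero. The rest follows from 1.
\end{proof}

\begin{lemma}\label{exact}
Let $C,D$ lift $C^0,D^0$, with $CD=0$. Suppose that every pure column killed by $C^0$ has the form $D^0z$. Then every column $v$ with $Cv=0$ has the form $Dw$ with $\wt(w)\le\wt(v)$. The analogous statement holds for rows.
\end{lemma}
\begin{proof}
Apply Lemma \ref{approx} to $\Phi(w)=v-Dw$ on the columns of weight at most $\wt(v)$. Since $C\Phi(w)=0$, the leading part of $\Phi(w)$ is killed by $C^0$. This gives (ii).
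\end{proof}

\begin{lemma}\label{buch}
If $f$ lifts $u$, $M$ lifts $X$ and $fM=0$, then $(f_0,\ldots,f_t)\in V(I_0)$. If moreover $\gcd(u_0,\ldots,u_t)=1$, then the left kernel of $M$ is $Sf$.
\end{lemma}
\begin{proof}
For a column $v$ let $\pi(v)$ be the reduced column with $u\pi(v)=uv$. The map $\pi$ acts linearly on each weight separately and kills the image of $X$. Fix $v$ and put $\Phi(w)=(1-\pi)(v-Mw)$. The leading part of $\Phi(w)$ is killed by $u$, so it has the form $Xz$, and then $\wt\Phi(w+z)<\wt\Phi(w)$. By Lemma \ref{approx} some $c=v-Mw$ is reduced. By Lemma \ref{div}, the element $fv=fc$ is zero or has its initial monomial in $I_0$. This is the first claim.

A pure row of weight $\g$ has the form $(c_i\g u_i)_i$ with $c_i\in K$. If it is killed by $X$, then all $c_i$ are equal, as $\Gamma$ is connected. If they are nonzero, then all $\g u_i$ are monomials, and when the $u_i$ have no common factor this makes $\g$ a monomial. So the row is a multiple of $u$, and the second claim follows from Lemma \ref{exact}.
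\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $K$ be a nonzero commutative ring, $\tau$ a monomial order, and $I_0=(u_0,\ldots,u_t)$ a monomial ideal in $n$ variables with $\gcd(u_0,\ldots,u_t)=1$. Then the map
\[\psi:\cZ\longrightarrow V(I_0)\]
is bijective. If $\Gamma$ is a tree, as can be arranged whenever $I_0$ is Cohen--Macaulay of codimension two, then $\cZ=\cA$ and $\psi(A)=I_t(X+A)$, and the signed maximal minors of $X+A$ form a standard basis.
\end{theorem}

The proof has three parts:
\begin{enumerate}
\item $\psi$ takes values in $V(I_0)$, and it is given by the maximal minors when $\Gamma$ is a tree;
\item $\psi$ is injective;
\item $\psi$ is surjective.
\end{enumerate}

\subsection{Proof of 1}
The next lemma is not needed when $\Gamma$ is a tree. Its proof uses Cayley's determinant of a complex, in the spirit of the factorization theorems of MacRae \cite{Ma} and Buchsbaum--Eisenbud \cite{BE}.

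\begin{lemma}\label{common}
Let $g$ be a monomial and let $F$ be a standard basis of an ideal in $V(gI_0)$, with $\ini(F_i)=gu_i$. Then $F=hf$, where $h\in S$ has $\ini(h)=g$ and $f$ lifts $u$.
\end{lemma}
\begin{proof}
Consider the Taylor resolution $(P_j,D_j^0)$ of $gu_0,\ldots,gu_t$. The basis of $P_j$ consists of the $j$-subsets $\sigma\subset\{0,\ldots,t\}$, labelled by $U_\sigma=\lcm(gu_i:i\in\sigma)$, with $U_\emptyset=1$. The nonzero entries of $D^0_j$ are the $\pm U_\sigma/U_{\sigma\setminus i}$.

We first lift it to a complex with $D_1=F$. Suppose that $D_1,\ldots,D_j$ are constructed. The matrix $D_jD^0_{j+1}$ has weight less than $1$. It equals $D_jH$ for some $H$ with $\wt(H)<1$, by Lemma \ref{div} if $j=1$ and by Lemma \ref{exact} if $j>1$. We put $D_{j+1}=D^0_{j+1}-H$.

For a vertex $r$ let $B_j^r$ be the set of $j$-subsets containing $r$. Take the square submatrix of $D_j$ with columns $B_j^r$ and with rows the subsets not containing $r$. It lifts a diagonal matrix. So its determinant $\Delta_j^r$, with a suitable sign, is monic, and
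\begin{equation}\label{delta}
\ini(\Delta_j^r)=\prod_{|\sigma|=j-1,\ r\notin\sigma}U_{\sigma\cup r}/U_\sigma .
\end{equation}
Here $\Delta_1^r=F_r$ and $\Delta^r_{t+2}=1$. In the localization $Q$ of $S$ at all monic elements, put
\[h=\Delta_1^r(\Delta_2^r)^{-1}\Delta_3^r(\Delta_4^r)^{-1}\cdots.\]

We claim that $h$ does not depend on $r$. For $0\le j\le t+1$, the set $D_{j+1}(B_{j+1}^r)\cup B_j^r$ is a basis of $P_j\otimes Q$ with determinant $\pm\Delta^r_{j+1}$. The map $D_j$ (with $D_0=0$) kills the first part and is injective on the span of the second. So the first part is a basis of $\ker(D_j\otimes Q)$. For another vertex $s$, let $\delta_j$ be the determinant of the change between the two bases of this kernel, with $\delta_{-1}=\delta_{t+1}=1$. Then $\Delta^s_{j+1}=\pm\delta_j\delta_{j-1}\Delta^r_{j+1}$, and the $\delta_j$ cancel in the alternating product. The two values of $h$ therefore agree up to sign. Being quotients of monic elements, they are equal.

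Let $S_k\subset Q$ be the localization of $S$ at the monic elements whose initial term is not divisible by $x_k$, and take $r=r_k$. By \eqref{delta}, the $\Delta_j^r$ with $j\ge2$ are among these elements. Hence $h$ is $F_r$ times a unit of $S_k$. Cramer's rule, applied to the columns $B_2^r$ of the equation $FD_2=0$, gives $F_i\in F_rS_k$ for all $i$. So $h$ and all $f_i=F_i/h$ lie in $\bigcap_kS_k$.

This intersection is $S$. Indeed, let $p/b$ belong to it, with $b$ monic. By Lemma \ref{div} we may subtract an element of $S$ and assume that no term of $p$ is divisible by $\ini(b)$. If $p\ne0$, then membership in $S_k$ shows that $x_k$ has nonnegative exponent in $\ini(p)/\ini(b)$, for every $k$. This is a contradiction.

Thus $h$ and the $f_i$ lie in $S$, and they are monic. Taking $r=r_k$ once more, we see that $x_k$ has the same exponent in $\ini(h)$ as in $gu_{r_k}$. So $\ini(h)=g$ and $\ini(f_i)=u_i$.
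\end{proof}

Now let $A\in\cZ$ and $M=X+A$. Let $F=(F_0,\ldots,F_t)$ be the row of signed maximal minors of the columns of $M$ that belong to $T$. Each entry of $FM$ is, up to sign, a determinant with a repeated column or a $(t+1)$-minor of $M$. So $FM=0$.

There is only one way to match the edges of $T$ with incident vertices different from $i$: each edge goes to its end farther from $i$. Hence the minor of $X$ corresponding to $F_i$ is $\pm gu_i$, where
\[g=\prod_{e\in T}u_e\Big/\prod_{j=0}^tu_j .\]
This is a monomial, because all $gu_i$ are. The signs agree, because the row of these minors is killed by the tree columns of $X$. After a global change of sign, $\ini(F_i)=gu_i$ for all $i$.

The graph $\Gamma$ is also a syzygy graph of $gI_0$, with the same matrix $X$. By Lemma \ref{buch}, $F$ is a standard basis of an ideal in $V(gI_0)$. By Lemma \ref{common}, $F=hf$ with $h$ monic and $f$ a lifting of $u$. Then $fM=0$, and Lemma \ref{buch} gives $\psi(A)=(f_0,\ldots,f_t)\in V(I_0)$.

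Suppose that $\Gamma=T$. Then $M$ has $t$ columns, so $\cZ=\cA$. For each $k$ and $d$, the vertices $i$ with $\deg_{x_k}u_i\le d$ span a connected subgraph. So $\deg_{x_k}u_i$ does not decrease along a path starting at $r_k$. Now $gu_{r_k}$ is the product, over all edges $e$, of $u_e/u_j$, where $j$ is the end of $e$ farther from $r_k$. None of these factors is divisible by $x_k$. Hence $g=1$, and we may take $f=F$.\qed

\subsection{Proof of 2}
Fix $I\in V(I_0)$ and let $f$ be a standard basis of $I$. The row $fX$ has entries in $I$ and weight less than $1$. By Lemma \ref{div} there is a unique matrix $A(f)$ with reduced columns such that
\[f\,(X+A(f))=0,\]
and $\wt A(f)<1$. We write its column $e$ as $\sum_ma_{e,m}(f)[m]$.

For $\g<1$ let $J_\g=\{i:\g u_i\in I_0\}$. For $i\in J_\g$ we define $\theta_{i,\g}(f)\in K$ as follows.
\begin{itemize}
\item[-] If $i\ne r(\g)$, let $e$ be the first edge of the path in $T$ from $i$ to $r(\g)$. Put $\theta_{i,\g}(f)=a_{e,\g u_e}(f)$.
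\item[-] If $i=r(\g)$, then $\g$ is a monomial and $i=0$. Let $\theta_{0,\g}(f)$ be the coefficient of $\g u_0$ in $f_0$.
\end{itemize}
The second case does not occur for term orders. The pairs $(i,\g)$ of the first case correspond bijectively to the forbidden pairs $(e,\g u_e)$.

Let $\Theta(f)$ be the row with entries $\sum_\g\theta_{i,\g}(f)\,\g u_i$. These lie in $S$, since every weight that occurs is a weight of $A(f)$ or of $f$. By construction,
\begin{equation}\label{theta}
\Theta(f)=0\iff A(f)\in\cA\textup{ and no term of $f_0-u_0$ is divisible by $u_0$.}
\end{equation}
Both injectivity and surjectivity rest on the following lemma.

\begin{lemma}\label{key}
For each $\g<1$ there is an automorphism $\lambda_\g$ of $K^{J_\g}$ with the following property. Let $f,f'$ be standard bases of $I$ with $\wt(f'-f)\le\g$, and let $(c_i\g u_i)_i$ be the part of weight $\g$ of $f'-f$. Then $c_i=0$ for $i\notin J_\g$, we have $\wt(\Theta(f')-\Theta(f))\le\g$, and
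\[\big(\theta_{i,\g}(f')-\theta_{i,\g}(f)\big)_{i\in J_\g}=\lambda_\g\big((c_i)_{i\in J_\g}\big).\]
\end{lemma}
\begin{proof}
If $c_i\ne0$, then $c_i\g u_i$ is the initial term of $f_i'-f_i\in I$, so $i\in J_\g$. Next,
\[f'\,\big(A(f')-A(f)\big)=-(f'-f)\,(X+A(f)).\]
The right side has weight at most $\g$, and its term of weight $\g$ in the column $e=\{i<j\}$ is $(c_j-c_i)\g u_e$. The columns of $A(f')-A(f)$ are reduced. By the first part of Lemma \ref{div}, this matrix has weight at most $\g$, and for $\g u_e\in I_0$ we have
\[a_{e,\g u_e}(f')-a_{e,\g u_e}(f)=c_j-c_i .\]
So $\Theta$ does not change in weights larger than $\g$. For $i\neq r(\g)$ the coefficient $\theta_{i,\g}$ changes by $\pm(c_i-c_{i'})$, where $i'$ is the neighbor of $i$ in the direction of $r(\g)$. For $i=r(\g)$ it changes by $c_i$. If we order $J_\g$ by the distance from $r(\g)$, this linear map is triangular with diagonal entries $\pm1$.
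\end{proof}

Taking $\g=\wt(f'-f)$, we see that distinct standard bases of $I$ have distinct values of $\Theta$. So at most one standard basis has $\Theta=0$.

Let $A\in\cZ$ with $\psi(A)=I$. By part 1 there is a standard basis $f$ of $I$ with $A(f)=A$. Divide $u_0$ by $f_0$ alone: $u_0=qf_0+p$, where no term of $p$ is divisible by $u_0$. The initial terms of $qf_0$ and $p$ cannot cancel, so $\ini(q)=1$. Thus $qf$ is a standard basis of $I$ with $A(qf)=A$, and $\Theta(qf)=0$ by \eqref{theta}. Hence $qf$, and with it $A$, is determined by $I$.\qed

\subsection{Proof of 3}
Let $I\in V(I_0)$ and choose a standard basis $f^0$. Let $W$ be the set of rows $w=(w_0,\ldots,w_t)$ with $w_i=\sum w_{i,m}m$, the sum running over the $m\in I_0$ with $m<u_i$. For $w\in W$ put
\[f^w_i=f^0_i+f^0\sum_mw_{i,m}[m].\]
Then $f^w$ is a standard basis of $I$. By Lemma \ref{div}, the rows $f^w-f^{w'}$ and $w-w'$ have the same leading part. By Lemma \ref{key}, the map $\Phi(w)=\Theta(f^w)$ satisfies condition (i) of Lemma \ref{approx}. It satisfies (ii) because each $\lambda_\g$ is surjective. So $I$ has a standard basis $f$ with $\Theta(f)=0$, and $A=A(f)$ belongs to $\cA$.

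The equation $f(X+A)=0$ implies that $f_0$ annihilates every $(t+1)$-minor of $X+A$. As $f_0$ is monic, $A\in\cZ$. By Lemmas \ref{buch} and \ref{div} we have $\psi(A)=(f_0,\ldots,f_t)=I$. This completes the proof of Theorem \ref{main}.\qed

\medskip

Every nonzero monomial ideal has the form $gI_0$, with $g$ a monomial and $I_0$ as in the theorem. So the next statement covers all remaining cells.

\begin{corollary}\label{factor}
The ideals of $V(gI_0)$ are the products $h\cdot\psi(A)$, where $A\in\cZ$ and
\[h=g+\sum_{m<g,\ g\nmid m}c_mm\in S.\]
The pair $(h,A)$ is determined by the ideal.
\end{corollary}
\begin{proof}
These products lie in $V(gI_0)$ because $h$ is monic. By Lemma \ref{div}, each ideal of $V((g))$ has exactly one generator of the displayed form. It therefore suffices to show that multiplication $V((g))\times V(I_0)\to V(gI_0)$ is bijective.

Let $F$ be a standard basis of an ideal in $V(gI_0)$. By Lemma \ref{div}, $FM=0$ for some lifting $M$ of $X$. Write $F=hf$ as in Lemma \ref{common}. Then $fM=0$, so $I=(f_0,\ldots,f_t)\in V(I_0)$. This proves surjectivity.

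If $hI=h'I'$, take a standard basis $f$ of $I$. Then $hf=h'f'$ for a standard basis $f'$ of $I'$, and $f'$ lies in the left kernel of $X+A(f)$. So $f'=qf$ and $h=qh'$ for some $q\in S$. Thus $I'\subset I$ and $(h)\subset(h')$, and equality holds by symmetry.
\end{proof}

\begin{remark}\label{functor}
Let $\tau$ be a term order. The equation $f(X+A)=0$ is preserved by every ring homomorphism $K\to K'$. So $\psi$ is an isomorphism of functors from $\cZ$ to the Gr\"obner functor of $I_0$ (see \cite{Le}). When there are finitely many admissible pairs, it is an isomorphism of schemes over $\ZZ$, the equations of $\cZ$ being the coefficients of the $(t+1)$-minors of $X+A$.
\end{remark}

\section{Dimension}

In this section $\tau$ is a term order. Let $S$ be graded by an abelian group, with homogeneous variables, and define $V_{hom}$ with respect to this grading. The trivial grading gives $V_{hom}=V$.

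\begin{proposition}\label{hom}
The ideal $\psi(A)$ is homogeneous if and only if $a_{e,m}=0$ whenever $\deg m\ne\deg u_e$. In Corollary \ref{factor}, the ideal $h\cdot\psi(A)$ is homogeneous if and only if both factors are.
\end{proposition}
\begin{proof}
The condition says that all weights in $A$ have degree zero. Suppose that this holds, and let $f$ be a lifting of $u$ with $f(X+A)=0$. The terms of $f$ whose weights have degree zero form another such lifting. Its entries are homogeneous and generate $\psi(A)$.

Conversely, if a standard basis $f$ has homogeneous entries, then all weights in $A(f)$ have degree zero, by the uniqueness of $A(f)$. So for a homogeneous ideal we can run the proof of surjectivity with a homogeneous $f^0$, allowing in $W$ only weights of degree zero.

For the last claim, choose $F$ homogeneous in the proof of Corollary \ref{factor}. By the same two arguments, we may take $M$ with weights of degree zero, and then $f$ with homogeneous entries. The equation $F_0=hf_0$ makes $h$ homogeneous. The converse is clear.
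\end{proof}

For a monomial $m$ let $\nu(m)$ be the number of monomials $m'\in I_0$ with $m'<m$ and $\deg m'=\deg m$. It is finite if the grading is positive or if $\tau$ is degree compatible.

\begin{corollary}\label{dim}
Let $I_0$ be Cohen--Macaulay of codimension two, let $\Gamma$ be a tree, and suppose that the numbers below are finite. Then $V_{hom}(I_0)$ is isomorphic over $\ZZ$ to an affine space of dimension
\[\sum_{e\in\Gamma}\nu(u_e)-\sum_{i=0}^t\nu(u_i).\]
\end{corollary}
\begin{proof}
The first sum counts the pairs $(e,m)$ with $m\in I_0$, $m<u_e$ and $\deg m=\deg u_e$. No $\g<1$ is a monomial, so $r(\g)\notin J_\g$. The forbidden pairs among those counted thus correspond to the pairs $(i,\g)$ with $\g<1$, $\deg\g=0$ and $\g u_i\in I_0$. These are counted by the second sum.
\end{proof}

\section{Examples}

\subsection{Example 1}
Let $u_i=x^{t-i}y^{m_i}$ with $0=m_0\le m_1\le\cdots\le m_t$, and put $d_i=m_i-m_{i-1}$. The path with edges $e_j=\{j-1,j\}$ is a syzygy graph. We take $r_1=t$ and $r_2=0$, and we number the rows from $1$ to $t+1$ as in \cite{Co}.

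A monomial $m\in I_0$ is either divisible by $x^{t+1}$ or of the form $y^ku_{i-1}$. In the second case $[m]$ has $y^k$ in row $i$. Let $m<u_{e_j}$. If $i>j$, the root is $t$, and $(e_j,m)$ is forbidden exactly when $m/y^{d_j}\in I_0$, that is, when $k\ge d_j$. In the other cases the root is $0$, and the pair is forbidden exactly when $m/x\in I_0$, that is, when $x^{t+1}\mid m$ or $k\ge d_i$. So the entry $(i,j)$ of a matrix in $\cA$ is an arbitrary combination of the $y^k$ with
\[k<d_{\min\{i,j\}}\qquad\textup{and}\qquad x^{j-i}y^{k+m_{i-1}-m_j}<1 .\]
For the DRL order the second condition reads $k\le i-j+m_j-m_{i-1}$, with strict inequality if $i\le j$. These are the bounds of \cite{Co}. The other orders give the corresponding coordinate subspaces of the spread-out matrices of \cite{Os}.

\subsection{Example 2}
Let $I_0=(xyz,y^2z^2,x^2z^2,x^2y^2)$ be the ideal of three double points of $\mathbb{P}^2$. Every variable is a zero divisor modulo $I_0$, so its cell cannot be obtained by homogenization. The star with center $0$ is a syzygy graph, and $r_k=k$. For the DRL order, $V_{hom}(I_0)$ is parametrized by the maximal minors of
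\[\begin{pmatrix}
yz+a_1z^2&xz+a_5z^2&xy+a_8y^2\\
-x+a_2y+a_3z&a_6z&a_9y\\
a_4z&-y+a_7z&a_{10}x\\
0&0&-z
\end{pmatrix}.\]
Corollary \ref{dim} gives the dimension as $(4+5+8)-(0+0+2+5)=10$.

\subsection{Example 3}
Let $I_0=(w^2,yw,xw,y^2)\subset K[x,y,z,w]$, with the lexicographic order and the standard grading. The tree with edges $01,02,13$, together with the edge $12$, is a syzygy graph. So $\cZ$ is given by $\det(X+A)=0$. With $r_1=r_2=r_3=0$, the tree columns of a homogeneous $X+A$ are
\[\begin{pmatrix}
y'&x'&a_6z\\ -w&a_3z&y+a_7z\\ 0&-w&0\\ 0&a_4y+a_5z&-w
\end{pmatrix},\qquad y'=y+a_1z,\quad x'=x+a_2z.\]
They kill a homogeneous lifting $f$ of $u$ only if $a_4=a_5=0$, and then
\[f=\big(w^2,\ y'w,\ x'w+a_3y'z,\ y'(y+a_7z)+a_6zw\big).\]
We have $x'f_1-y'f_2+a_3zf_3=a_3z^2\big((a_7-a_1)y'+a_6w\big)$, and no monomial on the right lies in $I_0$. So the fourth column exists exactly when $a_3(a_7-a_1)=a_3a_6=0$. We recover the components $\AF^4$ and $\AF^3$ found in \cite[Section 2]{CV}.

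\section{Ideals in $K[x,y,z]$}

\subsection{Saturated ideals}
Over a field, a saturated monomial ideal in three variables has projective dimension at most one, by the Auslander--Buchsbaum formula. So Theorem \ref{main}, Corollary \ref{factor} and Proposition \ref{hom} give the following extension of \cite[Section 6]{Co}.

\begin{corollary}
Let $J_0=gI_0\subset K[x,y,z]$ be a saturated monomial ideal, where $g$ is the greatest common divisor of its generators. For every term order $V_{hom}(J_0)$ is an affine space. It is parametrized by $(h,A)\mapsto h\cdot I_t(X+A)$, where $h$ is homogeneous as in Corollary \ref{factor} and $A\in\cA$ is as in Proposition \ref{hom}.
\end{corollary}

\subsection{Non-saturated ideals}
We now show how far this is from holding for all monomial ideals.

\begin{theorem}\label{murphy}
Let $Y$ be an affine scheme of finite type over $\ZZ$. There exist a monomial ideal $J_0$ in $x,y,z$ containing a power of $(x,y,z)$, a degree compatible term order, and a closed subscheme $\Omega\subset V_{hom}(J_0)$ such that:
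\begin{itemize}
\item[1.] $\Omega$ has an open subscheme isomorphic to $Y\times\AF^p\times\Gm^q$ for some $p,q$;
\item[2.] $\Omega$ is a retract of $V(J_0)$ and of $V_{hom}(J_0)$.
\end{itemize}
\end{theorem}

The scheme $\Omega$ will be the homogeneous cell for a $\ZZ^2$-grading, that is, a Schubert scheme in the sense of \cite{AS}. Step 1 below is the construction of von Staudt that underlies Mn\"ev's theorem (see \cite{LV}). Step 3 adapts R.~Schmiermann's description of torus-fixed loci of Quot schemes by intersection graphs \cite{Sc}. For three variables such graphs have to be drawn in the plane. Step 2 deals with this, using the flag that the term order provides.

\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_4$ be the basis of $K^4$. A submodule has \emph{type} $\sigma\subset\{1,2,3,4\}$ if it is spanned by vectors $\epsilon_i+\sum_{j<i}c_{ij}\epsilon_j$, one for each $i\in\sigma$. An inclusion between submodules of the same type is an equality.

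A \emph{configuration} is a finite bipartite graph whose vertices are called points and lines. Each point is given a type with one element and each line a type with two elements, and the type of a point is contained in that of every adjacent line. A \emph{realization} assigns to each vertex a submodule of its type, so that each point is contained in the adjacent lines. The realizations form an affine scheme over $\ZZ$.

\emph{Step 1: encoding $Y$.} Write $(\xi,\eta)$ for the span of $\epsilon_3+\xi\epsilon_2+\eta\epsilon_1$. Then the types $\{3\}$, $\{2\}$, $\{2,3\}$ and $\{1,3\}$ describe the points of an affine plane, the slopes, the lines $\eta=s\xi+c$ and the lines $\xi=c$. By introducing a variable for each intermediate sum or product, we can present $Y$ by variables $a_2,\ldots,a_d$ and relations $a_i=a_ja_k+a_l$, where $a_0=0$ and $a_1=1$.

Start with two affine points $O,U$ and a slope $s$. Consider the group of maps
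\[(\xi,\eta)\mapsto(\alpha\xi+\beta,\ \delta\eta+\mu\xi+\kappa),\qquad \alpha,\delta\textup{ invertible}.\]
It preserves types, and it is $\AF^3\times\Gm^2$ as a scheme. It acts simply transitively on the open set where $\xi_U-\xi_O$ and $\eta_U-\eta_O-s(\xi_U-\xi_O)$ are invertible. Up to this factor we may thus assume that $O=(0,0)$, $U=(1,1)$ and $s=0$.

Add the line through $O$ and $U$, and free points $(a_i,a_i)$ on it for $i\ge2$. Then add, in this order:
\begin{itemize}
\item[-] the lines $\xi=a_i$ and $\eta=a_i$, and their intersections $(a_k,a_i)$;
\item[-] the lines through $O$ and $(1,a_j)$, and their slopes $a_j$;
\item[-] the lines $\eta=a_j\xi+a_l$, given by the slope $a_j$ and the point $(0,a_l)$.
\end{itemize}
Over any ring, each of these vertices exists and is determined by its incidences with earlier ones. For each relation $a_i=a_ja_k+a_l$, make $(a_k,a_i)$ adjacent to $\eta=a_j\xi+a_l$. The realization scheme now has an open subscheme $Y\times\AF^3\times\Gm^2$.

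\emph{Step 2: drawing the configuration.} We modify the configuration so that its vertices $v$ are represented by connected finite unions of segments $Z_v\subset\mathbb{R}^2$, two of which meet exactly when the vertices are adjacent.

Draw the graph with straight edges in general position. Cut each edge close to its line vertex, beyond all crossings. Give the short closed piece to the line and the long one to the point. The only unwanted intersections are then transversal crossings of sets $Z_P$ and $Z_R$ belonging to two points. Let their types be $\{i\}$ and $\{j\}$, so that $i,j\le3$.

At each crossing choose affine coordinates in which $Z_P$ is the horizontal axis, $Z_R$ is the vertical axis, and nothing else meets $[-4,4]^2$. Remove $(-3,3)\times\{0\}$ from $Z_P$ and $\{0\}\times(-2,2)$ from $Z_R$. The remaining connected pieces become separate points, with their old types. Call $P',P''$ the pieces to the left and right, and $R',R''$ those below and above. Insert the following vertices:
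\[\begin{array}{c|c|c}
\textup{vertex}&\textup{type}&\textup{set}\\ \hline
P^*&\{i\}&[-1,1]\times\{0\}\\
L_1,\ L_2&\{i,4\}&[-3,-1]\times\{0\},\quad[1,3]\times\{0\}\\
G',\ G''&\{4\}&\{-2\}\times[-2,2],\quad\{2\}\times[-2,2]\\
L_3,\ L_4&\{j,4\}&[-2,2]\times\{-2\},\quad[-2,2]\times\{2\}
\end{array}\]
The new incidences are
\[L_1\supset P',P^*,G',\qquad L_2\supset P^*,P'',G'',\qquad L_3\supset G',G'',R',\qquad L_4\supset G',G'',R''.\]

A line of type $\{i,4\}$ contains exactly one point of type $\{i\}$, so $P'=P^*=P''$. Identify each point with its generator of leading coefficient $1$, and let $\lambda$ be the $j$th coordinate of $G''-G'$. The lines $L_3$ and $L_4$ give $\lambda R'=G''-G'=\lambda R''$. So $R'=R''$ on the open set where $\lambda$ is invertible. Conversely, given $P'$ and $R'$, any $G'\in\AF^3$ and $\lambda\in\Gm$ determine all the new vertices. Thus, on an open subscheme, each crossing multiplies the realization scheme by $\AF^3\times\Gm$.

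\emph{Step 3: the ideal.} Dilate the drawing by a large factor, translate it, and replace each $Z_v$ by the set of lattice points at distance at most $1$ from it in the maximum norm. We obtain finite sets $Z_v\subset\ZZ_{>0}^2$, each connected by horizontal and vertical unit steps. Those of adjacent vertices meet, and any other two are at distance more than $3$. Choose $N$ with $a+b\le N-6$ for all $(a,b)$ in these sets.

Grade the ring by $\deg x^ay^bz^c=(a+b+c,\ a-Nb)$. Order the monomials by comparing $(a+b+c,\ a-Nb,\ b)$ lexicographically. The Laurent monomials of degree zero are the powers of $\zeta=x^Ny/z^{N+1}$, and $\zeta>1$.

For $0\le j\le3$ let $\mathcal M_j$ be the set of monomials $x^ay^bz^c$ of total degree $4N+j$ with $a+b\le N-3$. For $m\in\mathcal M_j$ we have $a<N$ and $3(N+1)\le c<4(N+1)$. So the graded piece containing $m$ has the basis $m<\zeta m<\zeta^2m<\zeta^3m$, by which we identify it with $K^4$. Distinct $m$ give distinct pieces. If $m'$ is $m$ times a variable, and both lie in these sets, then multiplication by that variable is the identity of $K^4$.

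For a point $P$, let $\widehat P$ consist of the monomials of $\mathcal M_0$ with $(a,b)\in Z_P$ and their products with $x,y,z$. For a line $L$, let $\widehat L$ consist of the monomials of $\mathcal M_3$ with $(a,b)\in Z_L$ and their quotients by $x,y,z$. These sets are pairwise disjoint. Each is connected under multiplication and division by variables. Moreover, a variable times an element of $\widehat P$ can lie in $\widehat L$ if and only if $P$ and $L$ are adjacent.

Consider the graded $K$-submodules $J$ of $K[x,y,z]$ of the following shape. In the piece of each $m\in\widehat v$, the module $J$ has the type of $v$. In all other pieces it is zero if the total degree is at most $4N+1$, and it is the whole piece otherwise.

For $J$ to be an ideal, only multiplications from a nonzero piece of $J$ to a proper piece of $J$ impose conditions. From total degree $4N$ these stay within one $\widehat P$. From total degree $4N+2$ they stay within one $\widehat L$. From total degree $4N+1$ they go from some $\widehat P$ to some $\widehat L$. So $J$ is an ideal if and only if it is given by a single submodule of $K^4$ on each $\widehat v$, and these submodules form a realization.

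The realization by coordinate submodules gives a monomial ideal $J_0\supset(x,y,z)^{4N+4}$. The ideals of the above shape are exactly the $\ZZ^2$-homogeneous ideals in $V(J_0)$. Hence their cell $\Omega$ is the realization scheme, and 1 follows from Steps 1 and 2.

\emph{Step 4: the retraction.} By Remark \ref{functor}, the coordinate ring $B$ of $V(J_0)$ is generated by the $a_{e,m}$. Give $a_{e,m}$ the degree $\deg(u_e/m)\in\ZZ^2$. The equations are homogeneous, and all these degrees are lexicographically nonnegative. By Proposition \ref{hom}, the coordinate ring of $\Omega$ is $B/B_{>0}\cong B_0$. The inclusion $B_0\subset B$ is therefore a retraction $V(J_0)\to\Omega$. It restricts to a retraction of $V_{hom}(J_0)$.
\end{proof}

Under a retraction, each irreducible component of the retract is the image of a component of the ambient scheme. Taking for $Y$ an affine part of an elliptic curve, we obtain:

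\begin{corollary}
Over every field $K$ there is a Gr\"obner cell of $K[x,y,z]$ with an irreducible component that is not unirational.
\end{corollary}

In Theorem \ref{murphy} the term order depends on $Y$. We do not know whether the statement holds with the order fixed to be DRL.

\begin{thebibliography}{HW2}

\bibitem[AS]{AS} K.~Altmann, B.~Sturmfels, \emph{The graph of monomial ideals}, J. Pure Appl. Algebra 201 (2005), 250--263.

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{On multigraded resolutions}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 245--257.

\bibitem[BE]{BE} D.~A.~Buchsbaum, D.~Eisenbud, \emph{Some structure theorems for finite free resolutions}, Adv. Math. 12 (1974), 84--139.

\bibitem[CV]{CV} A.~Conca, G.~Valla, \emph{Canonical Hilbert--Burch matrices for ideals of $k[x,y]$}, arXiv:0708.3576.

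\bibitem[Co]{Co} A.~Constantinescu, \emph{Parametrizations of ideals in $K[x,y]$ and $K[x,y,z]$}, arXiv:1201.2835.

\bibitem[El]{El} G.~Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension 2 dans $\mathbb P^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975), 423--431.

\bibitem[ES]{ES} G.~Ellingsrud, S.~A.~Str\o mme, \emph{On a cell decomposition of the Hilbert scheme of points in the plane}, Invent. Math. 91 (1988), 365--370.

\bibitem[HW1]{HW1} R.~Homs, A.-L.~Winz, \emph{Canonical Hilbert--Burch matrices for power series}, arXiv:2004.04776.

\bibitem[HW2]{HW2} R.~Homs, A.-L.~Winz, \emph{Deformations of local Artin rings via Hilbert--Burch matrices}, arXiv:2309.06871.

\bibitem[Je]{Je} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. 220 (2020), 581--610.

\bibitem[Ka]{Ka} Y.~Kambe, \emph{Computable Bia\l ynicki-Birula decomposition of the Hilbert scheme}, arXiv:1903.06484.

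\bibitem[Le]{Le} M.~Lederer, \emph{Gr\"obner strata in the Hilbert scheme of points}, arXiv:0907.0302.

\bibitem[LV]{LV} S.~H.~Lee, R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, arXiv:1202.3934.

\bibitem[Ma]{Ma} R.~E.~MacRae, \emph{On an application of the Fitting invariants}, J. Algebra 2 (1965), 153--169.

\bibitem[Os]{Os} P.~Oszer, \emph{Hilbert--Burch matrices and explicit torus-stable families of finite subschemes of $\mathbb A^2$}, arXiv:2407.07993.

\bibitem[Sc]{Sc} R.~F.~Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\end{thebibliography}

\end{document}
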